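\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\gH}{\mathfrak H}
\newcommand{\gA}{\mathfrak A}
\newcommand{\gS}{\mathfrak S}
\newcommand{\gF}{\mathfrak F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Debye Screening in Lattice Quantum Electrodynamics\\ at Every Coupling and Every Positive Temperature}
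\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the exact Gibbs state of the electron-positron field coupled to quantized photons, regularized on a space-time lattice (non-compact QED with staggered fermions). For every coupling constant, every mass and every positive temperature, we prove that the effective interaction between static charges is bounded by a Yukawa interaction, as a quadratic form and uniformly in the volume. Every external charge, integer or not, is completely screened. For massive fermions, static magnetic fields are not screened at any coupling. Complete screening had been obtained by Hainzl, Lewin and Seiringer in the reduced Hartree-Fock approximation without photons.
\end{abstract}

\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

Electrons, positrons and photons in the presence of an external charge density $\nu$ are described by the formal Hamiltonian
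\begin{multline}\label{H}
\mathbb H^\nu=\int\Psi^*\big(\boldsymbol\alpha\cdot(-i\nabla-A)+m\beta\big)\Psi
+\frac\alpha2\iint\frac{(\rho+\nu)(x)\,(\rho+\nu)(y)}{|x-y|}\,dx\,dy\\
+\int\Big(2\pi\alpha|E^\perp|^2+\frac{|\operatorname{curl}A|^2}{8\pi\alpha}\Big).
\end{multline}
The Dirac field $\Psi$ has charge density $\rho$, the pair $(A,E^\perp)$ is the transverse photon field, and $\alpha$ is the bare fine structure constant. At a temperature $T>0$ the system is a plasma of thermally created pairs. One expects the pairs to neutralize $\nu$, so that Coulomb's law $4\pi\alpha/|k|^2$ is replaced by an interaction comparable to $4\pi\alpha/(|k|^2+\kappa^2)$ with $\kappa>0$. This is \emph{Debye screening}. It is well understood in perturbation theory \cite{AY,BIP}.

Hainzl, Lewin and Seiringer \cite{HLS} gave a non-perturbative proof of screening in mean-field theory. They dropped the photons, imposed a cut-off in momentum space, restricted the free energy to Hartree-Fock states and neglected the exchange term. For all $\alpha>0$ and $T>0$, they showed that the minimizer cancels the total external charge and that its potential is integrable. At $T=0$ the same model screens only partially \cite{GLS}. Levitt \cite{Lev} later proved screening of small defects in mean-field crystals. Borrelli and Morellini \cite{BoMo} constructed the free energy of the Dirac field in a classical electromagnetic field, and left screening in that setting for future work.

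Much less is known about true Gibbs states. For classical charges in three dimensions, screening was proved by Brydges \cite{Bry}, Brydges and Federbush \cite{BF} and Imbrie \cite{Imb}, by expansions which require weak coupling. See \cite{DL,BL} for recent results in two dimensions. For quantum charges, Fontaine \cite{Fon} derived Debye-H\"uckel theory in a combined classical and mean-field limit. At fixed parameters, the sum rules which express screening are known under clustering assumptions \cite{Mar}. The difficulty is that a quantum plasma always contains massless fields, so that some correlations decay only algebraically \cite{BS,AM,BM}. We know of no published proof of screening for an exact quantum Gibbs state in three dimensions at fixed coupling.

\medskip

In this paper we prove screening for \eqref{H} with no Hartree-Fock approximation, with the photons included, and for arbitrary $\alpha$. A sharp momentum cut-off is not gauge invariant, so we use a standard gauge invariant one instead, namely non-compact lattice QED with staggered fermions \cite{STW,Goe}. Let $G$ be the Hessian of the free energy with respect to $\nu$ at $\nu=0$. Theorem~\ref{thm_linear} states that
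\begin{equation}\label{intro_G}
0<G\le\frac{8\pi\alpha}{-\Delta+\kappa^2},
\end{equation}
where $\kappa>0$ does not depend on the volume. Theorem~\ref{thm_nonlinear} goes beyond linear response: an external charge of any size is completely neutralized. It is the many-body counterpart of \cite[Thm.~3]{HLS}. For $m>0$, Theorem~\ref{thm_lower} gives a lower bound of the same form as \eqref{intro_G}. It also shows that the screening length diverges exponentially as $T\to0$, and that magnetic fields are not screened.

As in \cite{HLS}, the cut-off is fixed and the chemical potential is zero. Our estimates are bounds on quadratic forms and $\ell^2$ norms. We do not prove pointwise exponential decay, nor absolute summability of the potential.

\medskip

The proof plays two kinds of positivity against each other. In the functional integral, which is a probability measure, an external charge $a$ is inserted as a phase $e^{i\theta(a)}$. If $a$ has integer total charge, then it can be traded for a few electrons or positrons together with an electric flux of bounded support. Seen from far away, the insertion is therefore a local \emph{operator}. This is a gauge-theoretic form of the particle insertion identity of classical fluids \cite{Wid}. Up to short-range terms, the correlation function of $\sin\theta(a)$ is then both positive definite, by positivity of the measure, and negative definite, by positivity of the Gibbs state. Hence its Fourier transform is bounded. The same opposition of signs underlies the parity argument of Vafa and Witten \cite{VW1}.

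Screening, however, concerns infinitesimal and fractional charges. We reach them by Lagrange interpolation from the charges $0,\pm1,\pm2$, which we spread over larger and larger cubes. The main work is to show that the short-range terms produced at the successive scales are summable.

\medskip

Section~\ref{sec_model} defines the model and gives some a priori bounds. The main results are stated in Section~\ref{sec_results} and proved in Section~\ref{sec_proofs}. The appendix derives the transfer matrix.

\section{The Gibbs state of lattice QED}\label{sec_model}

\subsection{The functional integral}

Let $\Lambda=\{1,\dots,L\}^3$, and let $\B$ be the set of links $(x,x+e_j)$ of $\Z^3$ with at least one endpoint in $\Lambda$. Functions on $\Lambda$ and on $\B$ are extended by zero, which corresponds to grounded conducting walls. We denote by $\nabla:\R^\Lambda\to\R^\B$ the gradient, by $d$ the lattice curl, and by $-\Delta=\nabla^*\nabla$ the Dirichlet Laplacian. The kernel of $d$ is the range of $\nabla$, so $d$ is injective on the space $\cA=\ker\nabla^*$ of transverse fields. We write $f(g)=(f,g)=\sum fg$ for the bilinear pairing, $\|\cdot\|$ for the $\ell^2$ norm, and
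$$\|a\|_\cC^2=(a,(-\Delta)^{-1}a)$$
for the Coulomb norm. Charge densities defined on $\Z^3$ are tacitly restricted to $\Lambda$.

The parameters are $\lambda=4\pi\alpha>0$, the mass $m\ge0$, and the temperature, which in lattice units is $T=1/N$ with $N\in\{2,4,6,\dots\}$. In Coulomb gauge the electromagnetic field consists of $A_t\in\cA$ and $\phi_t\in\R^\Lambda$ for $t\in\Z/N\Z$. Its action is
$$S=\frac1{2\lambda}\sum_t\big(\|\mathcal E_t\|^2+\|dA_t\|^2\big),\qquad \mathcal E_t=A_{t+1}-A_t-\nabla\phi_t .$$
The staggered Dirac operator acts on sequences $\psi_t\in\C^\Lambda$ with $\psi_{t+N}=-\psi_t$ by
\begin{align*}
(D\psi)_t&=\tfrac12\big(e^{-i\phi_t}\psi_{t+1}-e^{i\phi_{t-1}}\psi_{t-1}+(-1)^tD_{A_t}\psi_t\big),\\
(D_Af)(x)&=\sum_{j=1}^3(-1)^{x_1+\dots+x_{j-1}}\big(e^{-iA(x,x+e_j)}f(x+e_j)-e^{iA(x-e_j,x)}f(x-e_j)\big).
\end{align*}
It is anti-Hermitian and anticommutes with $(-1)^{t+x_1+x_2+x_3}$, so that $\det(D+m)\ge0$. We denote by $\av\cdot$ the expectation in the probability measure proportional to
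\begin{equation}\label{measure}
\boxed{\ e^{-S}\det(D+m)\prod_t \mathrm dA_t\,\mathrm d\phi_t\ }
\end{equation}
This measure is invariant under $(A,\phi)\to(-A,-\phi)$, which replaces $D$ by its complex conjugate. It is also invariant under $t\to t+1$, as one sees by conjugating $D$ with $(-1)^{x_1+x_2+x_3}$.

Put $\theta=\sum_t\phi_t$. The \emph{free energy of an external charge} $\nu\in\R^\Lambda$ is
$$\cF(\nu)=-T\ln\av{e^{i\theta(\nu)}}.$$
The expectation is positive by \eqref{lower_z} below. The gradient of $\cF$ is the total electrostatic potential, and its Hessian at $\nu=0$ is the \emph{effective interaction}:
\begin{equation}\label{def_VG}
V_\nu(x)=T\,\frac{\av{\theta_x\sin\theta(\nu)}}{\av{\cos\theta(\nu)}},\qquad G(x,y)=T\av{\theta_x\theta_y}.
\end{equation}
Without the fermions we would have $G=\lambda(-\Delta)^{-1}$ and $V_\nu=G\nu$.

\subsection{The transfer matrix}

Let $\gF$ be the fermionic Fock space with two annihilation operators $u_x,v_x$ for each $x\in\Lambda$. The charge density is $\rho_x=u_x^*u_x+v_x^*v_x-1$. For an external charge $a\in\R^\Lambda$, the physical Hilbert space $\gH_a$ consists of the functions $\Psi:\R^\B\to\gF$ such that
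$$\Psi(A+\nabla\omega)=e^{i(\rho+a,\omega)}\Psi(A)\qquad\text{for all }\omega\in\R^\Lambda,$$
with the norm of $L^2(\cA;\gF)$. On $\gH_a$ the electric field $E=-i\partial/\partial A$ obeys Gauss' law $\nabla^*E=\rho+a$. Restriction to $\cA$ identifies every $\gH_a$ with $L^2(\cA;\gF)$, and then
\begin{equation}\label{E}
E=E^\perp+\nabla(-\Delta)^{-1}(\rho+a).
\end{equation}
Thus $\lambda E^2/2$ contains the Coulomb term of \eqref{H}. For $g\in\C^\B$ we define
$$P(g)=e^{-\lambda(E-g)^2/4},\qquad W=e^{-\|dA\|^2/2\lambda}\exp\Big(-\sum_{x,y}v_x^*\,(2m+D_A)_{xy}\,u_y\Big),$$
and we put $P=P(0)$. The lattice version of $e^{-\mathbb H^a/T}$ is the positive operator
$$M=(PW^*P^2WP)^{N/2}\qquad\text{on }\gH_a .$$
It is trace class because $PW$ is Hilbert-Schmidt. Let $Z=\tr_{\gH_0}M$.

A \emph{monomial} is an operator $e^{iA(h)}\,c\,e^{E(g)}$, where $h,g\in\R^\B$ and $c$ is a product of creation and annihilation operators. It acts on entire functions of $A$, with $e^{E(g)}\Psi(A)=\Psi(A-ig)$. The monomials span a $*$-algebra $\gA$. A monomial maps a dense subspace of $\gH_a$ into $\gH_{a+a'}$, and we call $a'$ its \emph{charge}. The charge of $e^{iA(h)}$ is $\nabla^*h$, that of $u_y$ and $v_y$ is $\delta_y$, and that of $e^{E(g)}$ is zero. For \emph{neutral} $X\in\gA$, that is, of charge zero, we set
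$$\tau_a(X)=Z^{-1}\tr_{\gH_a}(XM).$$
The Gibbs state is $\tau_a/\tau_a(1)$.

Unbounded operators cause no difficulty here. Algebraic identities hold on the span of the Gaussians with complex linear terms, which is preserved by $\gA$, $P$, $W$ and $W^*$. Moreover $M=P^{1/2}M'P^{1/2}$ with $M'$ trace class, and $XP^{1/2}$ and $P^{1/2}X$ are bounded for every monomial $X$. So the traces exist and are cyclic.

The following formulas are proved in the appendix.

\begin{prop}[{\bf Trace formulas}]\label{prop_trace}
For $a\in\R^\Lambda$ and $g_0,\dots,g_{N-1}\in\C^\B$,
\begin{equation}\label{trace}
\tr_{\gH_a}\big[P(g_{N-1})^2W^*P(g_{N-2})^2W\cdots P(g_1)^2W^*P(g_0)^2W\big]=Z\,\av{e^{i\theta(a)+i\sum_t\mathcal E_t(g_t)}}.
\end{equation}
Let $\varrho=i\lambda^{-1}\Delta\phi_{N-1}$. If $y_1,\dots,y_n\in\Lambda$ are at mutual distance at least $2$, then
\begin{equation}\label{rho}
\tau_a(\rho_{y_1}\cdots\rho_{y_n})=\Big\langle e^{i\theta(a)}\prod_{l=1}^n\big(\varrho_{y_l}-a(y_l)\big)\Big\rangle .
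\end{equation}
\end{prop}

By \eqref{rho} and invariance under time translations, the induced charge $\rho_\nu=\tau_\nu(\rho)/\tau_\nu(1)$ satisfies Poisson's equation
\begin{equation}\label{Poisson}
-\Delta V_\nu=\lambda(\nu+\rho_\nu).
\end{equation}

The next bounds are of a type familiar for charge symmetric systems \cite{FP}.

\begin{prop}[{\bf A priori bounds}]\label{prop_apriori}
For $f_t,\nu\in\R^\Lambda$ we have
\begin{gather}
\av{e^{\sum_t\phi_t(f_t)}}\le e^{\frac\lambda2\sum_t\|f_t\|_\cC^2},\label{Gauss}\\
\av{e^{i\theta(\nu)}}\ge e^{-\lambda N\|\nu\|_\cC^2/2}.\label{lower_z}
\end{gather}
If $e^{iA(h)}c$ is neutral, then $\tau_a(e^{iA(h)}c\,e^{E(g)})$ extends to an entire function of $(a,g)\in\C^\Lambda\times\C^\B$, and
\begin{equation}\label{basic}
|\tau_a(e^{iA(h)}c\,e^{E(g)})|\le \exp\big(C\|g\|^2+C\|\Im a\|_\cC^2\big),
\end{equation}
where $C$ depends only on $\lambda$ and $N$.
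\end{prop}

\begin{proof}
Let $\gS_N$ be the Schatten class on $\gH_0$. For real $g,g'$, the number $\|P(g)WP(g')\|_{\gS_N}^N$ is a trace of the form \eqref{trace}, hence at most $Z$. For complex $g$, the operator $P(g)$ is the product of $P(\operatorname{Re}g)$, a unitary commuting with it, and $e^{\lambda\|\Im g\|^2/4}$. Therefore
\begin{equation}\label{Schatten}
\|P(g)WP(g')\|_{\gS_N}\le Z^{1/N}e^{\lambda(\|\Im g\|^2+\|\Im g'\|^2)/4},
\end{equation}
and the same holds for $W^*$. H\"older's inequality in \eqref{trace}, with $a=0$ and $g_t=i\nabla(-\Delta)^{-1}f_t$, gives \eqref{Gauss}.

By \eqref{E}, passing from $\gH_a$ to $\gH_0$ replaces $P(g)$ by $P(g-\nabla(-\Delta)^{-1}a)$. It changes neither $W$ nor the contraction $e^{iA(h)}c$. Since $e^{E(g)}P=e^{(g,g)/\lambda}P(2g/\lambda)$, we obtain the analytic continuation, and \eqref{basic} follows from \eqref{Schatten} and H\"older's inequality.

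The same substitution gives, for real $s$,
$$Z\,e^{\lambda Ns^2\|\nu\|_\cC^2/2}\av{e^{is\theta(\nu)}}=\|e^{-sH}PWPe^{-sH}\|_{\gS_N}^N,\qquad H=\tfrac\lambda2\,(\rho,(-\Delta)^{-1}\nu).$$
The left side is even in $s$. The right side is log-convex by the three lines theorem. Hence the minimum is at $s=0$, which proves \eqref{lower_z}.
\end{proof}

\section{Screening}\label{sec_results}

\subsection{Debye screening at every coupling}

Our main result is the following.

\begin{thm}[{\bf Debye screening}]\label{thm_linear}
Let $\lambda>0$, $m\ge0$ and $T=1/N$ with $N$ even. There is $\kappa=\kappa(\lambda,m,T)>0$ such that, for all $L$,
\begin{equation}\label{Yukawa}
\boxed{\ 0<G\le\frac{2\lambda}{-\Delta+\kappa^2}\ }
\end{equation}
as operators on $\ell^2(\Lambda)$.
\end{thm}

\begin{remark}
The inverse static dielectric operator is $\epsilon^{-1}=\lambda^{-1}(-\Delta)^{1/2}G(-\Delta)^{1/2}$. Writing $k^2$ for $-\Delta$, we get $0<\epsilon^{-1}\le2k^2/(k^2+\kappa^2)$. The vanishing of $\epsilon^{-1}$ as $k\to0$ is the perfect screening condition of Stillinger and Lovett \cite{SL,Mar}. Here it holds with the rate of Debye-H\"uckel theory, and no clustering is assumed.
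\end{remark}

We now turn to charges of arbitrary size. We write $\nu_x=\nu(\cdot-x)$.

\begin{thm}[{\bf Complete screening of external charges}]\label{thm_nonlinear}
Let $\lambda,m,T$ be as in Theorem~\ref{thm_linear}.

{\rm(i)} There is $C=C(\lambda,m,T)$ such that, for all $L$ and all $\nu\in\R^\Lambda$,
\begin{equation}\label{V_l2}
\|V_\nu\|\le C\,e^{\lambda\|\nu\|_\cC^2/2T}.
\end{equation}
If $\zeta\in C^2_c(\R^3)$, $r\ge1$, and the lattice function $\zeta((\cdot-x_0)/r)$ is supported in $\Lambda$, then
\begin{equation}\label{neutral}
\Big|\sum_x\zeta\Big(\frac{x-x_0}r\Big)(\nu+\rho_\nu)(x)\Big|\le \frac{C_\zeta}{\sqrt r}\,e^{\lambda\|\nu\|_\cC^2/2T},
\end{equation}
where $C_\zeta$ depends only on $\zeta,\lambda,m,T$.

{\rm(ii)} For every finitely supported $\nu:\Z^3\to\R$, the kernel $V_{\nu_y}(x)$ defines an operator on $\ell^2(\Lambda)$ which is bounded uniformly in $L$.
\end{thm}

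\begin{remark}
For a fixed $\nu$ of finite support, $\|\nu\|_\cC$ is bounded uniformly in $L$. An unscreened tail $1/|x|$ is not square summable, so it is excluded by \eqref{V_l2}. Letting first $L$ and then $r$ tend to infinity in \eqref{neutral} shows that the induced charge is exactly $-\sum\nu$. If the kernel in (ii) has a translation invariant limit $V(x-y)$, then $\widehat V$ is bounded. By \eqref{Poisson}, the Fourier transform of the total charge density is then $O(|k|^2)$.
\end{remark}

Both theorems are proved in Sections~\ref{sec_main}--\ref{sec_prop}.

\subsection{Low temperatures and magnetic fields}

The linear response of the vector potential to a static conserved current $j\in\cA$ is given by the operator $G^{\rm mag}$ on $\cA$ with quadratic form
$$(j,G^{\rm mag}j)=T\Big\langle\Big(\sum_tA_t(j)\Big)^2\Big\rangle.$$
Without the fermions it equals $\lambda(d^*d)^{-1}$, which is the law of Biot and Savart.

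\begin{thm}[{\bf Limits of screening}]\label{thm_lower}
Let $m>0$. There are $C_m,c_m>0$, depending only on $m$, such that for all $\lambda$, $T$ and $L$,
$$G\ge\frac1{(\lambda^{-1}+C_m)(-\Delta)+C_me^{-c_m/T}},\qquad G^{\rm mag}\ge\frac{(d^*d)^{-1}}{\lambda^{-1}+C_m}.$$
\end{thm}

Thus $G$ lies between two Yukawa interactions, and any $\kappa$ for which \eqref{Yukawa} holds for all $L$ satisfies $\kappa^2\le2\lambda C_me^{-c_m/T}$. The second bound excludes a Meissner effect at every coupling. Results of this kind in restricted ranges of parameters go back to Brydges and Seiler \cite{BS}. The short proof is in Section~\ref{sec_lower}.

\section{Proofs}\label{sec_proofs}

\subsection{Proof of Theorems \ref{thm_linear} and \ref{thm_nonlinear}}\label{sec_main}

For a family $F=(F_x)_{x\in\Lambda}$ of real random variables, we introduce the seminorm
$$\tn F=\sup_{f\in\R^\Lambda,\ \|f\|=1}\Big\langle\Big(\sum_xf(x)F_x\Big)^2\Big\rangle^{1/2}.$$
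By the Cauchy-Schwarz inequality,
\begin{equation}\label{trivial}
\tn F\le L^{3/2}\max_x\av{F_x^2}^{1/2}.
\end{equation}
Fix a finitely supported $\nu$ and put $q=\sum\nu$. Until the end of Section~\ref{sec_prop}, the constants $C$ and those implied by $\lesssim$ depend only on $\lambda,m,N$ and on upper bounds for $\sum|\nu|$ and for the radius of the support of $\nu$. We shall prove that
\begin{equation}\label{goal}
\tn{\sin\theta(\nu_x)}\lesssim1\qquad\text{and}\qquad\tn{\theta_x}\lesssim1.
\end{equation}

Let $b_0$ be an integer larger than the radius of the support of $\nu$ and than the constant $R$ of Lemma~\ref{lem_two} below, and put $b_j=10^jb_0$. If $L<b_3$, then \eqref{goal} follows from \eqref{trivial} and \eqref{Gauss}. Otherwise let $J$ be the largest integer with $b_{J+3}\le L$.

Given $x\in\Lambda$, put $\chi_0=\delta_x$. For $j\ge1$, let $\chi_j$ be the uniform probability on the cube of $\Z^3$ with center $x$ and radius $b_j$. We often omit the dependence on $x$. The Green function of $-\Delta$ is at most $C(1+|y-y'|)^{-1}$, so \eqref{Gauss} gives
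\begin{equation}\label{small_theta}
\|\chi_j\|_\cC\lesssim b_j^{-1/2},\qquad \av{|\theta(\chi_j)|^n}^{1/n}\lesssim b_j^{-1/2}
\end{equation}
for each fixed $n$. The key estimate is the following.

\begin{prop}[{\bf Contribution of one scale}]\label{prop_scale}
Let $0\le j<J$ and let $\chi=u\chi_j+(1-u)\chi_{j+1}$ with $0\le u\le1$. Then
\begin{equation}\label{scale}
\tn{\,\theta(\chi_j-\chi_{j+1})\,\cos\theta(\nu_x-q\chi)\,\big(2-2\cos\theta(\chi)\big)^2\,}\lesssim b_j^{-1/2}.
\end{equation}
Moreover, for $n=0,\pm1,\pm2$,
\begin{equation}\label{base}
\tn{\sin\theta(\nu_x+(n-q)\delta_x)}\lesssim1.
\end{equation}
\end{prop}

Its proof occupies Sections~\ref{sec_local} and \ref{sec_prop}. We first show how it implies the theorems.

Let $p(q)=q(q^2-1)(q^2-4)$, and let $l_n(q)=p(q)/((q-n)p'(n))$ be the Lagrange polynomials for the nodes $n=0,\pm1,\pm2$. The function
$$\eta(r)=\sum_{n=-2}^2l_n(q)\,e^{i(n-q)r}$$
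satisfies $\eta(0)=1$. Since $p'(0)=4$, $p'(\pm1)=-6$ and $p'(\pm2)=24$, we have
$$\eta'(r)=-\frac{i\,p(q)}{24}\,e^{-iqr}(2-2\cos r)^2 .$$
In particular $|\eta(r)-1|\le|p(q)|\,|r|^5$. Put $r_j=\theta(\chi_j)$. We multiply the identity
$$1=\eta(r_0)-\sum_{j=0}^{J-1}\int_0^1(r_j-r_{j+1})\,\eta'\big(ur_j+(1-u)r_{j+1}\big)\,\mathrm du+\big(1-\eta(r_J)\big)$$
by $e^{i\theta(\nu_x)}$ and take imaginary parts. The terms of the sum are controlled by \eqref{scale}. By \eqref{trivial} and \eqref{small_theta}, the last term has seminorm at most $C|p(q)|L^{3/2}b_J^{-5/2}\lesssim|p(q)|$. Since $\sum_jb_j^{-1/2}<\infty$, we obtain
\begin{equation}\label{interp}
\tn{\sin\theta(\nu_x)}\le\sum_{n=-2}^2|l_n(q)|\;\tn{\sin\theta(\nu_x+(n-q)\delta_x)}+C|p(q)|.
\end{equation}
Together with \eqref{base}, this is the first bound in \eqref{goal}.

Now take $\nu=q\delta_0$ with $|q|\le1$. The term $n=0$ in \eqref{interp} vanishes, while $p(q)$ and the $l_n(q)$ with $n\ne0$ are $O(q)$. Hence $\tn{\sin(q\theta_x)}\lesssim|q|$. Dividing by $|q|$ and letting $q\to0$ at fixed $L$ gives the second bound in \eqref{goal}.

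That bound says that $G\le\lambda/\kappa^2$ for some $\kappa>0$ independent of $L$. We also have $G\le\lambda(-\Delta)^{-1}$ by \eqref{Gauss}, and $G>0$ because $\theta$ has a density. Inverting the two upper bounds and averaging them gives $G^{-1}\ge(-\Delta+\kappa^2)/2\lambda$. This proves Theorem~\ref{thm_linear}.

By \eqref{def_VG} and \eqref{lower_z},
$$|(f,V_\nu)|\le T\,\tn{\theta_x}\,\|f\|\,e^{\lambda\|\nu\|_\cC^2/2T}$$
for all $f,\nu\in\R^\Lambda$, which is \eqref{V_l2}. The bound \eqref{neutral} follows from \eqref{Poisson}, because $\|\Delta\zeta((\cdot-x_0)/r)\|=O(r^{-1/2})$. Finally, the operator in (ii) has norm at most
$$T\,\tn{\theta_x}\;\tn{\sin\theta(\nu_x)}\,\max_y\av{\cos\theta(\nu_y)}^{-1}\lesssim1 .$$
This proves Theorem~\ref{thm_nonlinear}.\qed

\subsection{Integer charges as local operators}\label{sec_local}

The \emph{support} of an element of $\gA$ is the set of sites which carry one of its fermion operators or are endpoints of one of its links. An element which is even in the fermions commutes with every element of disjoint support.

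\begin{lemma}\label{lem_KMS}
There is an automorphism $\sigma$ of $\gA$ with $MX=\sigma(X)M$ and $\sigma(X)^*=\sigma^{-1}(X^*)$. It preserves charge and fermion parity, and $\sigma^{\pm1}$ enlarge supports by a distance depending only on $N$. If $X$ has charge $a'$ and $X'$ has charge $-a'$, then the KMS condition
\begin{equation}\label{KMS}
\tau_a(X'X)=\tau_{a+a'}\big(X\sigma(X')\big)
\end{equation}
holds for all $a\in\R^\Lambda$.
\end{lemma}

\begin{proof}
We have $PX=\sigma_P(X)P$, where the automorphism $\sigma_P$ fixes $e^{E(g)}$ and the fermions, and
\begin{equation}\label{sigmaP}
\sigma_P(e^{iA(h)})=e^{-\lambda\|h\|^2/4}\,e^{iA(h)}e^{-\lambda E(h)/2}.
\end{equation}
Next, $W$ is a product of commuting, even, neutral, invertible local factors, namely the plaquette terms and the operators $1-(2m+D_A)_{xy}v_x^*u_y$. So $\sigma_W(X)=WXW^{-1}$ fixes $e^{iA(h)}$ and maps each fermion operator to a local element of $\gA$. Moreover
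\begin{equation}\label{sigmaW}
\sigma_W(e^{E(g)})=W(A)W(A-ig)^{-1}e^{E(g)}=B_g\,e^{-iA(d^*dg)/\lambda}\,e^{E(g)}.
\end{equation}
Here $B_g$ is a polynomial in the fermions and the $e^{\pm iA_\ell}$ near the support of $g$, with coefficients smooth in $g$. The same holds for $W^*$ and for the inverse maps.

We let $\sigma$ be the composition of these automorphisms in the order given by $M$. The rule for adjoints follows from $\sigma_P(X)^*=\sigma_P^{-1}(X^*)$ and $\sigma_W(X)^*=\sigma_{W^*}^{-1}(X^*)$. Finally,
$$\tr_{\gH_a}(X'XM)=\tr_{\gH_{a+a'}}(XMX')=\tr_{\gH_{a+a'}}(X\sigma(X')M).\qedhere$$
\end{proof}

For a \emph{flux} $g\in\R^\B$, let $U_g=e^{iA(g)}$ and $\gamma_g(X)=U_gXU_g^{-1}$. For neutral $X$ we define
$$Y(g,X)=U_g^{-1}X\sigma(U_g).$$
This is a neutral operator supported near $g$ and $X$. By \eqref{KMS}, $\tau_0(Y(g,X))=\tau_{\nabla^*g}(X)$, so it imitates the external charge $\nabla^*g$. When two such operators overlap, we shall meet the commutator
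$$K(g,g')=\Theta\,U_{g'}\,\Theta^{-1}U_{g'}^{-1},\qquad \Theta=\sigma^{-1}(U_g).$$

To describe it we need one more notion. A \emph{gate} at a point $y$ is a linear combination of a fixed finite set of monomials, supported within a fixed distance of $y$. Its coefficients are smooth functions of the values of $g$ and $g'$ within a fixed distance of $y$. We denote by $|X|$ the sum of the moduli of the coefficients of $X$, in the basis of normally ordered monomials.

Each gate below is produced by a bounded number of local algebraic operations. Up to translations, only finitely many different gates therefore occur as $y$ and $L$ vary. Since all our fluxes will be uniformly bounded, so will the coefficients of the gates and their derivatives of any fixed order.

\begin{lemma}\label{lem_K}
In a suitable order, $K(g,g')=\prod_{\ell\in\B}K_\ell(g,g')$. Here $K_\ell$ is an even neutral gate at the link $\ell$, and $K_\ell(g,0)=K_\ell(0,g')=1$. Conjugation by $K^{\pm1}$ maps gates to gates, as do $\sigma^{\pm1}$, $\gamma_g$ and $\gamma_{g'}$.
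\end{lemma}

\begin{proof}
Consider the families $B(s)e^{isA(h)}e^{sE(h')}$, $s\in\R$, where $B(s)$ is smooth and takes values in a finite-dimensional subspace of $\gA$. By \eqref{sigmaP} and \eqref{sigmaW}, this class is preserved by $\sigma^{\pm1}$. It therefore contains $\Theta_\ell(s)=\sigma^{-1}(e^{isA_\ell})$.

Conjugation by $e^{isA(h)}e^{sE(h')}$ multiplies each monomial by a smooth scalar function, and so does $\gamma_{g'}$. Thus the exponentials cancel, up to such scalars, in
$$\Theta_\ell(g_\ell)\,X\,\Theta_\ell(-g_\ell)\qquad\text{and}\qquad \Theta_\ell(g_\ell)\,\gamma_{g'}\big(\Theta_\ell(-g_\ell)\big).$$
Hence the second expression is a gate, and so is the first if $X$ is a gate and $\ell$ is near it.

The operators $\Theta_\ell=\Theta_\ell(g_\ell)$ are even and local, and they commute with each other. When we conjugate a gate by a product of them, we may apply the distant ones first, and these act trivially. So conjugation by any such product, or by its inverse, maps gates to gates. As $\Theta=\prod_\ell\Theta_\ell$, this proves the claim about $K^{\pm1}$. The claims about $\sigma^{\pm1}$ and $\gamma$ are clear.

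Order the links lexicographically and put $\Theta_{<\ell}=\prod_{\ell'<\ell}\Theta_{\ell'}$. Then $K=\Theta\gamma_{g'}(\Theta^{-1})$ is the telescoping product, in decreasing order, of
$$K_\ell=\Theta_{<\ell}\,\Theta_\ell\,\gamma_{g'}(\Theta_\ell^{-1})\,\Theta_{<\ell}^{-1}.$$
These have the stated properties.
\end{proof}

A flux of bounded support carries no net charge. The net charge will be supplied by fermions. For $y\in\Lambda$ and $\eps=\pm1$, let $c$ run over $\{u_y,v_y\}$ if $\eps=1$, and over $\{u_y^*,v_y^*\}$ if $\eps=-1$. Then $c$ has charge $\eps\delta_y$. We define the even neutral operators
\begin{equation}\label{def_w}
w=\sum_ccc^*=1-\eps\rho_y,\qquad \widetilde w=\sum_cc^*\sigma(c).
\end{equation}
By \eqref{KMS}, $\tau_a(\widetilde w)=\tau_{a+\eps\delta_y}(w)$. So $\widetilde w$ imitates a unit external charge, weighted by the number $w$ of fermion modes available at $y$.

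Now take eight points $y_i\in\Lambda$ with signs $\eps_i$, divided into two groups of four. For each $i$ choose one of the operators $w_i,\widetilde w_i$. Let $O$ and $O'$ be the products of the chosen operators over the first and the second group.

\begin{lemma}\label{lem_two}
There is a constant $R\ge2$ with the following property. Assume that the points of each group are at mutual distance at least $R$. Let $Q,Q'$ be real polynomials in those $\rho_y$ for which $y$ is at distance at least $R$ from all the $y_i$. Then, with $K=K(g,g')$,
\begin{equation}\label{twoA}
\tau_0\big(Y(g,QO)^*\,Y(g',Q'O')\big)=\tau_{\nabla^*(g+g')}\big(K\,\gamma_{g'}(O^*)\,\gamma_g(O')\,QQ'\big).
\end{equation}
If all eight points are at mutual distance at least $R$, this is also equal to
\begin{equation}\label{twoB}
\tau_a\Big(K\,\prod_i\Omega_i\;QQ'\Big),\qquad a=\nabla^*(g+g')+\sum_{i:\ \widetilde w_i\ \mathrm{chosen}}\eps_i\delta_{y_i}.
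\end{equation}
If $w_i$ was chosen, then $\Omega_i=w_i$. If $\widetilde w_i$ was chosen, then $\Omega_i$ is an even neutral gate at $y_i$, and it equals $w_i$ when the flux of the opposite group vanishes.
\end{lemma}

\begin{proof}
Write $U=U_g$, $U'=U_{g'}$, $X=QO$ and $X'=Q'O'$. We have $Y(g,X)^*=\Theta^{-1}X^*U$. Two applications of \eqref{KMS} give
\begin{align*}
\tau_0\big(\Theta^{-1}X^*UU'^{-1}X'\sigma(U')\big)
&=\tau_{\nabla^*g}\big(X^*UU'^{-1}X'\sigma(U')U^{-1}\big)\\
&=\tau_{\nabla^*g}\big(X^*U'^{-1}\gamma_g(X')\,\sigma(\Theta U'\Theta^{-1})\big)\\
&=\tau_{\nabla^*(g+g')}\big(K\gamma_{g'}(X^*)\gamma_g(X')\big).
\end{align*}
We take $R$ to be three times the largest range of the gates $K_\ell$ and of those occurring in this proof. Then $Q$ and $Q'$ can be moved to the right, and \eqref{twoA} follows.

If all the points are separated, the factors attached to different points are even and have disjoint supports. We treat them one at a time, and denote by $\cO$ the product of all the others and of $QQ'$. For a point of the second group, $\gamma_g(\widetilde w)=\sum_cc^*\gamma_g\sigma(c)$, and \eqref{KMS} gives
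$$\tau_a\big(K\cO\,c^*\gamma_g\sigma(c)\big)=\tau_{a+\eps\delta_y}\big(\sigma^{-1}\gamma_g\sigma(c)\,K\cO\,c^*\big).$$
So we take $\Omega=\sum_cK^{-1}\big(\sigma^{-1}\gamma_g\sigma(c)\big)Kc^*$. For a point of the first group, $\gamma_{g'}(\widetilde w^*)=\sum_c\gamma_{g'}\sigma^{-1}(c^*)\,c$, and
$$\tau_a\big(K\gamma_{g'}\sigma^{-1}(c^*)\,c\,\cO\big)=\tau_{a+\eps\delta_y}\Big(K\cO\,c\;\sigma\big(K\gamma_{g'}\sigma^{-1}(c^*)K^{-1}\big)\Big).$$
So we take $\Omega=\sum_cc\,\sigma\big(K\gamma_{g'}\sigma^{-1}(c^*)K^{-1}\big)$. Both are gates by Lemma~\ref{lem_K}. The first reduces to $w$ when $g=0$, and the second when $g'=0$.
\end{proof}

The right sides of \eqref{twoA} and \eqref{twoB} will be estimated with the next lemma.

\begin{lemma}\label{lem_product}
Let $X_1,\dots,X_n$ be complex linear combinations of the monomials of neutral gates, with a bounded number of the $X_l$ located at each point. Let $a\in\C^\Lambda$ and $h\in\C^\B$. If
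$$\sum_l|X_l-1|+\|\Im a\|_\cC+\|h\|\lesssim1,$$
then $|\tau_a(X_1\cdots X_n\,e^{E(h)})|\lesssim1$, uniformly in $n$.
\end{lemma}

\begin{proof}
Write $X_l=1+(X_l-1)$ and expand. Consider a product of $r$ monomials coming from different $X_l$. Each of them overlaps a bounded number of the others. Moving the exponentials of $E$ to the right therefore produces a scalar of size at most $e^{Cr}$, times a monomial $e^{iA(h')}c\,e^{E(g)}$ with $\|g\|^2\le Cr$. By \eqref{basic}, the whole sum is at most $C\prod_l(1+C|X_l-1|)\lesssim1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop_scale}}\label{sec_prop}

We prove \eqref{scale}, and explain at the end how \eqref{base} follows. Let $(\eps_1,\dots,\eps_4)=(1,1,-1,-1)$. For $0<s\le1$ put
$$\Phi_x=e^{i\theta(\nu_x-q\chi)}\;\frac{e^{is\theta(\chi_j-\chi_{j+1})}-1}{s}\;\prod_{l=1}^4\big(e^{i\eps_l\theta(\chi)}-1\big).$$
The product equals $(2-2\cos\theta(\chi))^2$. As $s\to0$ at fixed $L$, the family $\Im\Phi$ converges in $L^2$ to the one in \eqref{scale}. It is thus enough to prove that $\tn{\Im\Phi}\lesssim b_j^{-1/2}$, uniformly in $s$.

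\paragraph{Step 1. Inserting the weights.}
The operators \eqref{def_w} produce charges only together with the weights $w$, so we first insert these weights.

Suppose that all coordinates of $x$ are at most $(L+1)/2$; otherwise reflect the following construction. For $j\le k\le J$ and $i=1,\dots,4$, consider the cubes
$$x+2i\,b_{k+1}e_1+[0,b_{k+1}]^3 .$$
They lie in $\Lambda$, they are at mutual distance at least $R$, and they do not meet the supports of $\nu_x$, $\chi_j$ and $\chi_{j+1}$. On each of them choose a probability $\xi_{k,i}$ with $\xi_{k,i}\lesssim b_k^{-3}$ and $|\nabla\xi_{k,i}|\lesssim b_k^{-4}$. Since $\|\Delta\xi\|_\cC=\|\nabla\xi\|$, the bound \eqref{Gauss} gives, for each fixed $n$,
\begin{equation}\label{small_rho}
\av{|\varrho(\xi_{k,i})|^n}^{1/n}\lesssim\|\nabla\xi_{k,i}\|\lesssim b_k^{-5/2}.
\end{equation}
Put $\Pi_k=\prod_{i=1}^4(1-\eps_i\varrho(\xi_{k,i}))$, and multiply $\Phi$ by
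\begin{equation}\label{chain}
1=\Pi_j+\sum_{k=j}^{J-1}\Big(\Pi_{k+1}(1-\Pi_k)-\Pi_k(1-\Pi_{k+1})\Big)+(1-\Pi_J).
\end{equation}
By \eqref{trivial}, \eqref{small_theta} and \eqref{small_rho}, the last term contributes at most $CL^{3/2}b_j^{-5/2}b_J^{-5/2}\lesssim b_j^{-1/2}$ to $\tn{\Im\Phi}$.

Each of the other terms is a signed sum of a bounded number of families
$$F=\Phi\,\Pi_k\,Q(\varrho).$$
Here $Q(\varrho)$ is a product of $n\le4$ distinct factors $\varrho(\xi_{k',i})$, with $k'=k\pm1$ and $k'\ge j$. The case $n=0$ occurs only for $k=j$. We shall show that
\begin{equation}\label{claim}
\tn{\Im F}^2\lesssim\begin{cases}b_j^{-1}b_k^{-2}&\text{if }n\ge1,\\ b_j^{-1}&\text{if }n=0\text{ and }k=j.\end{cases}
\end{equation}
Taking square roots and summing over $k$ then gives the result.

\paragraph{Step 2. The two positivities.}
Let $\mathbf y=(y_1,\dots,y_4)$ be distributed according to $\xi(\mathbf y)=\prod_i\xi_{k,i}(y_i)$. We choose fluxes $g_*,g_0,\dots,g_4$ such that, on $\Lambda$,
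\begin{equation}\label{fluxes}
\begin{aligned}
\nabla^*g_*&=\nu_x-q\chi,&\quad |g_*(\ell)|&\lesssim(1+|\ell-x|)^{-2},\\
\nabla^*g_0&=s(\chi_j-\chi_{j+1}),& |g_0(\ell)|&\lesssim s\,b_j^{-2},\\
\nabla^*g_i&=\eps_i(\chi-\delta_{y_i}),& |g_i(\ell)|&\lesssim(1+|\ell-y_i|)^{-2}+(b_j+|\ell-x|)^{-2}.
\end{aligned}
\end{equation}
The first two are supported within distance $Cb_j$ of $x$, and the other four within distance $Cb_k$.

To construct them, note that a function $f$ with sum zero on a cube of side $r$ in $\Z^3$ is the divergence of a flux supported in that cube and bounded by $Cr\max|f|$. This is seen by summing successively in the three directions. Apply it to the differences of consecutive uniform probabilities in a chain of cubes of doubling sizes, centered at $x$ or at $y_i$, and connect the two chains at scale $b_k$. Then restrict the resulting flux to $\B$, which does not change its divergence in $\Lambda$.

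For $I\subset\{0,\dots,4\}$, put $g_I=g_*+\sum_{i\in I}g_i$ and
$$O_I=\prod_{i\in I,\ i\ge1}\widetilde w_i\prod_{i\notin I,\ i\ge1}w_i,\qquad a_I=\nabla^*g_I+\sum_{i\in I,\ i\ge1}\eps_i\delta_{y_i}.$$
The charge $a_I$ does not depend on $\mathbf y$, and $\Phi=s^{-1}\sum_I(-1)^{5-|I|}e^{i\theta(a_I)}$. To $F_x$ we associate the neutral operator
$$Y_x=s^{-1}\sum_{\mathbf y}\xi(\mathbf y)\sum_I(-1)^{5-|I|}\,Y\big(g_I,Q(\rho)O_I\big).$$
Suppose that $|x-x'|\ge Cb_k$ with $C$ large. Then $K=1$ and $\Omega_i=w_i$ in \eqref{twoB}. The external charges vanish on the cubes of Step~1, and each cube contributes at most one factor $\rho_y$. Hence \eqref{rho} gives
\begin{equation}\label{far}
\tau_0(Y_x^*Y_{x'})=\av{F_xF_{x'}}.
\end{equation}
It is essential that there is \emph{no} complex conjugation on the right side.

The function $\varrho$ is purely imaginary. So $\overline F$ is obtained from $F$ by changing the signs of all the fluxes, of the $\eps_i$ and of the variables of $Q$. Let $Y^c$ be the corresponding operator. Then \eqref{far} remains true if $(Y,F)$ is replaced by $(Y^c,\overline F)$ at $x$, at $x'$, or at both. For real $f$, put $X=\sum_xf(x)(Y_x-Y^c_x)$. Since $F-\overline F=2i\Im F$, we get
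$$0\le\tau_0(X^*X)=-4\Big\langle\Big(\sum_xf(x)\Im F_x\Big)^2\Big\rangle+\sum_{|x-x'|<Cb_k}f(x)f(x')\,\Gamma(x,x'),$$
where
$$\Gamma(x,x')=\tau_0\big((Y_x-Y_x^c)^*(Y_{x'}-Y^c_{x'})\big)+4\av{\Im F_x\Im F_{x'}}.$$
By the Cauchy-Schwarz inequality,
\begin{equation}\label{contact}
\tn{\Im F}^2\lesssim b_k^3\,\max_x\Big(\tau_0(Y_x^*Y_x)+\tau_0(Y_x^{c*}Y^c_x)+\av{|F_x|^2}\Big).
\end{equation}
We have $\av{|F_x|^2}\lesssim b_j^{-5}b_k^{-5n}$ by \eqref{small_theta} and \eqref{small_rho}, which is enough for \eqref{claim}. It remains to estimate $Y_x$. The same arguments apply to $Y^c_x$. We write
\begin{gather}
\tau_0(Y_x^*Y_x)=s^{-2}\sum_{\mathbf y,\mathbf y'}\xi(\mathbf y)\xi(\mathbf y')\,\Xi(\mathbf y,\mathbf y'),\label{YY}\\
\Xi(\mathbf y,\mathbf y')=\sum_{I,I'}(-1)^{|I|+|I'|}\,\tau_0\big(Y(g_I,QO_I)^*\,Y(g'_{I'},QO'_{I'})\big),\nonumber
\end{gather}
where the primed objects are built from $\mathbf y'$. Thus $\Xi$ is a finite difference of order ten. We shall bound it by extending its terms to an analytic function and using Cauchy's estimate.

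\paragraph{Step 3. A bound for all positions.}
Let $\cJ$ index the twelve fluxes, six unprimed and six primed. For a gate $X$ at $y$, let $\widehat X(z)$, $z\in\C^\cJ$, be the function which is affine in each $z_i$ and agrees on $\{0,1\}^\cJ$ with
$$X\Big(\sum_{i\text{ unprimed}}z_ig_i,\ \sum_{i\text{ primed}}z_ig_i\Big).$$
Put $\mu_i(y)=|z_i|\max_{|\ell-y|\le R}|g_i(\ell)|$. For $\cJ'\subset\cJ$, the coefficient of $\prod_{i\in\cJ'}z_i$ in $\widehat X$ is an iterated difference of a smooth function. The corresponding term therefore has size at most $C\prod_{i\in\cJ'}\mu_i(y)$. For $K_\ell$, the constant term is $1$ and the linear terms vanish, by Lemma~\ref{lem_K}. Hence
\begin{equation}\label{K_interp}
|\widehat K_\ell(z)-1|\lesssim\sum_{|\cJ'|\ge2}\ \prod_{i\in\cJ'}\mu_i(\ell).
\end{equation}
We always set $z_*=z_*'=1$.

In this step we fix the variables $z_i,z_i'$ with $1\le i\le4$ at values in $\{0,1\}$, and we use \eqref{twoA}. The external charge there vanishes on the cubes occurring in $Q$. By Gauss' law, each of the $2n$ factors $\rho(\xi^{(l)})$ of $Q^2$ may be replaced by $E(\nabla\xi^{(l)})$. Thus $Q^2$ is the mixed derivative $\partial_{\omega_1}\cdots\partial_{\omega_{2n}}$ at $\omega=0$ of $e^{E(h)}$, where $h=\sum_l\omega_l\nabla\xi^{(l)}$.

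On the right side of \eqref{twoA}, replace $Q^2$ by $e^{E(h)}$, each gate $X$ by $\widehat X(z)$, and the external charge by $a=\nabla^*\sum_{i\in\cJ}z_ig_i$. We obtain an entire function of $(z_0,z_0',\omega)$. Consider it on the polydisc
$$|z_0|,|z_0'|\le2b_j^{1/2}/s,\qquad|\omega_l|\le b_k^{5/2}.$$
There, all the $\mu_i$ are bounded in $\ell^2$, by \eqref{fluxes}. So $\sum_\ell|\widehat K_\ell-1|\lesssim1$ by \eqref{K_interp}, and the eight other gates are bounded. We also have $\|h\|\lesssim1$ and $\|\Im a\|_\cC\le(|z_0|+|z_0'|)\|g_0\|\lesssim1$. By Lemma~\ref{lem_product}, the function is bounded on the polydisc.

A mixed finite difference on $\{0,1\}^r$ is the integral of the mixed derivative over $[0,1]^r$. We apply Cauchy's estimate and sum over the values of the fixed variables. This gives, for all $\mathbf y$ and $\mathbf y'$,
\begin{equation}\label{first}
|\Xi(\mathbf y,\mathbf y')|\lesssim s^2\,b_j^{-1}\,b_k^{-5n}.
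\end{equation}
By \eqref{contact} and \eqref{YY}, this proves \eqref{claim} for $n\ge1$.

\paragraph{Step 4. A better bound for separated positions.}
Now let $n=0$ and $k=j$, and write $b=b_j$. Let $r$ be the smallest distance between two of the eight points, so that $r\lesssim b$. We claim that
\begin{equation}\label{second}
|\Xi(\mathbf y,\mathbf y')|\lesssim s^2\,b^{-1}\,r^{-4}\qquad\text{if }r\ge R .
\end{equation}

Call an index of $\cJ$ \emph{charged} if it belongs to one of the eight points. For such an index $i$, let $\Omega_i$ be the gate which Lemma~\ref{lem_two} associates with $\widetilde w_i$, and put
$$X_i(z)=w_i+z_i\big(\widehat\Omega_i(z)|_{z_i=1}-w_i\big).$$
By \eqref{twoB}, $\Xi$ is the mixed finite difference on $\{0,1\}^{10}$ of the entire function
\begin{gather*}
H(z)=\tau_{a(z)}\Big(\prod_\ell\widehat K_\ell(z)\prod_{i\text{ charged}}X_i(z)\Big),\\
a(z)=2(\nu_x-q\chi)+(z_0+z_0')\,s\,(\chi_j-\chi_{j+1})+\sum_{i\text{ charged}}z_i\eps_i\chi .
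\end{gather*}
Note that the point charges $\delta_{y_i}$ have disappeared from $a(z)$. By Cauchy's estimate, \eqref{second} follows if $|H|\lesssim1$ on the polydisc
$$|z_0|,|z_0'|\le2b^{1/2}/s,\qquad|z_i|\le2r^{1/2}\quad\text{for the eight charged }i .$$
We check the hypotheses of Lemma~\ref{lem_product} there.

First, $\|\Im a(z)\|_\cC\lesssim1$ by \eqref{small_theta}, since $r\lesssim b$.

Next we consider the gates $K_\ell$. All the $\mu_i$ vanish at distance more than $Cb$ from $x$, and \eqref{fluxes} gives
\begin{equation}\label{mu}
\mu_*(\ell)\lesssim\frac1{(1+|\ell-x|)^2},\qquad\mu_0(\ell)\lesssim b^{-3/2},\qquad\mu_i(\ell)\lesssim\frac{r^{1/2}}{(1+|\ell-y_i|)^2}\quad(i\text{ charged}),
\end{equation}
and likewise for the primed indices. A link is at distance less than $r/2$ from at most one of the eight points. So at each link, all the $\mu_i$ but at most one are $\lesssim1$, and \eqref{K_interp} reduces to
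$$\sum_\ell|\widehat K_\ell(z)-1|\lesssim\sum_{i\ne l}\sum_\ell\mu_i(\ell)\mu_l(\ell).$$
In three dimensions, $\sum_\ell(1+|\ell-y|)^{-2}(1+|\ell-y'|)^{-2}\lesssim(1+|y-y'|)^{-1}$. Two charged indices therefore contribute at most $Cr/|y_i-y_l|\lesssim1$. A charged index contributes at most $Cr^{1/2}/b$ when paired with $\mu_*$, because $|y_i-x|\ge b$, and at most $Cr^{1/2}b^{-3/2}b$ when paired with $\mu_0$. Both are $\lesssim1$. The remaining pairs are bounded because $\mu_*$ and $\mu_0$ are bounded in $\ell^2$. Thus $\sum_\ell|\widehat K_\ell(z)-1|\lesssim1$.

Finally we consider $X_i$. The gate $\Omega_i-w_i$ vanishes when the flux of the opposite group does. Hence every term of $\widehat\Omega_i-w_i$ contains a variable $z_l$ of that group. By \eqref{mu}, $\mu_l(y_i)\lesssim r^{-3/2}$ for all $l\neq i$. With $z_i$ set equal to $1$, we also have $\mu_i(y_i)\lesssim1$. Therefore
$$|X_i(z)-w_i|\lesssim r^{1/2}r^{-3/2}\lesssim1.$$
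So Lemma~\ref{lem_product} applies, and \eqref{second} is proved.

Under $\xi(\mathbf y)\xi(\mathbf y')$, the probability that $r\le t$ is at most $Ct^3b^{-3}$ for all $t\ge1$. We use \eqref{first} when $r<R$ and \eqref{second} otherwise. Summing over dyadic ranges of $r$, we find
$$\tau_0(Y_x^*Y_x)\lesssim b^{-1}\sum_{l\ge0}2^{-4l}\,2^{3l}\,b^{-3}\lesssim b^{-4}.$$
With \eqref{contact}, this proves \eqref{claim} for $n=0$, and hence \eqref{scale}.

\medskip

It remains to prove \eqref{base}. Take $j=0$ and $\chi=\delta_x$. The phase $e^{i\theta(\nu_x+(n-q)\delta_x)}$ equals $e^{i\theta(a_I)}$ for any $I\subset\{1,\dots,4\}$ with $\sum_{i\in I}\eps_i=n$. We repeat Steps 1 to 3 with this single term in place of $\Phi$. No difference is taken, and Cauchy's estimate is used only in $\omega$. The last term of \eqref{chain} contributes at most $CL^{3/2}b_J^{-5/2}$. For the other terms, \eqref{contact} gives $\tn{\Im F}^2\lesssim b_k^{-2}$ if $Q\ne1$, and $\tn{\Im F}^2\lesssim b_0^3$ if $Q=1$ and $k=0$. Summing over $k$ yields \eqref{base}. This completes the proof of Proposition~\ref{prop_scale}.\qed

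\subsection{Proof of Theorem \ref{thm_lower}}\label{sec_lower}

We use the observation of Vafa and Witten \cite{VW2} that a mass makes the fermions local, uniformly in the gauge field. Let $\partial$ be the derivative in the static direction $\phi_t=f\in\R^\Lambda$, $A_t=h\in\cA$. We claim that, for every configuration,
\begin{equation}\label{Hess}
|\partial^2\ln\det(D+m)|\le C_mN\big(\|\nabla f\|^2+\|dh\|^2+e^{-c_mN}\|f\|^2\big).
\end{equation}

Since $\|D\|\le4$, the operator $B=(16+D^2)/(16+m^2)$ satisfies $0\le B\le\vartheta$, where $\vartheta=16/(16+m^2)<1$. We have
$$\ln\det(D+m)=\tfrac12\tr\ln(m^2-D^2)=\text{const}-\sum_{n\ge1}\frac1{2n}\sum_{x,t}B^n(x,t;x,t).$$
The entry $B^n(x,t;x,t)$ is a sum over closed paths of at most $2n$ steps. It is gauge invariant, and it depends only on the fields over the cube of radius $n$ around $x$. By the product rule, its second derivative in a direction bounded by $\mu$ on this cube is at most $C_mn^2\vartheta^n\mu^2$.

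On the cube we may subtract a gradient from $h$. In the axial gauge, what remains is bounded by $Cn\max|dh|$, the maximum being taken over the cube. If $2n<N$, no path winds around the time circle, so we may also subtract the constant $f(x)$ from $f$. What remains is bounded by $Cn\max|\nabla f|$. If $2n\ge N$, we keep $f$ as it is. We bound each squared maximum by the sum of squares over the cube and then sum over $x$ and $t$. The left side of \eqref{Hess} is thus at most
$$C_mN\sum_{n\ge1}n^6\vartheta^n\big(\|\nabla f\|^2+\|dh\|^2+\mathbf 1_{\{2n\ge N\}}\|f\|^2\big),$$
which proves the claim.

Let $\mathcal S=S-\ln\det(D+m)$, and let $X$ be a real linear function of the fields. Integration by parts gives $\av{X\partial\mathcal S}=\partial X$ and $\av{(\partial\mathcal S)^2}=\av{\partial^2\mathcal S}$. From $\av{(X-\partial\mathcal S)^2}\ge0$ we obtain the Cram\'er-Rao inequality
$$\av{X^2}\ge2\,\partial X-\av{\partial^2\mathcal S}.$$
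Take $X=\theta(\nu)$ and $h=0$. By \eqref{Hess},
$$(\nu,G\nu)\ge2(\nu,f)-(\lambda^{-1}+C_m)\|\nabla f\|^2-C_me^{-c_mN}\|f\|^2 .$$
Take $X=\sum_tA_t(j)$ and $f=0$. In the same way,
$$(j,G^{\rm mag}j)\ge2(j,h)-(\lambda^{-1}+C_m)\|dh\|^2.$$
Optimizing over $f$ and $h$ gives the two bounds.\qed

\appendix
\section{Appendix: The trace formulas}

We prove Proposition~\ref{prop_trace}. The transfer matrix of staggered fermions is due to Sharatchandra, Thun and Weisz \cite{STW}. We derive the form needed here.

Let $B_t=2m+(-1)^tD_{A_t}$. On antiperiodic pairs $(\psi,\psi')$, consider the linear map whose component at time $t+1$ is
$$\big(\psi_{t+1}-e^{i\phi_t}(\psi'_t-B_t\psi_t),\ \ \psi'_{t+1}-e^{i\phi_t}\psi_t\big).$$
We compute its determinant in two ways. Eliminating $\psi'$ leaves the Schur complement whose component at time $t+1$ is $2e^{i\phi_t}((D+m)\psi)_t$. The antiperiodic time shift has determinant $1$, so the determinant equals $e^{i\sum_x\theta_x}\det(2(D+m))$.

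On the other hand, order the variables as $\Phi_t=(\psi_t,\psi_t')$ for even $t$ and as $\Phi_t=(\psi_t',\psi_t)$ for odd $t$. The map becomes $\Phi_{t+1}-e^{i\phi_t}R_t\Phi_t$, where
$$R_t=\begin{pmatrix}1&0\\-B_t&1\end{pmatrix}\ \text{for even }t,\qquad R_t=\begin{pmatrix}1&-B_t\\0&1\end{pmatrix}\ \text{for odd }t.$$
Its determinant is $\det(1+e^{i\phi_{N-1}}R_{N-1}\cdots e^{i\phi_0}R_0)$, which is the trace over $\gF$ of the second quantization of the product. Let $\mathcal W_t$ be the second quantization of $R_t$. For even $t$ it is the fermionic factor of $W(A_t)$, and for odd $t$ it is the adjoint of that factor. Since $\rho_x$ is the number operator minus one, we conclude that
\begin{equation}\label{det}
\det(2(D+m))=\tr_\gF\big[e^{i\rho(\phi_{N-1})}\mathcal W_{N-1}\cdots e^{i\rho(\phi_0)}\mathcal W_0\big].
\end{equation}

Next, $P(g)^2$ is a Gaussian convolution:
$$(P(g)^2\Psi)(A')=\text{const}\int_{\R^\B}e^{-\|A'-A\|^2/2\lambda+i(g,A'-A)}\,\Psi(A)\,\mathrm dA .$$
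Put $A'=A_{t+1}$ and $A=A_t+\nabla\phi_t$ with $A_t,A_{t+1}\in\cA$. Then $A'-A=\mathcal E_t$, and $\Psi(A)=e^{i(\rho+a,\phi_t)}\Psi(A_t)$ for $\Psi\in\gH_a$. We compose $N$ such kernels with the operators $W$ and $W^*$, and take the trace. By \eqref{det}, this gives \eqref{trace} up to a constant factor, which is fixed by the case $a=0$, $g_t=0$.

Finally, $\rho_y$ commutes with $P$. Inserting it in the trace therefore amounts to applying $-i\partial/\partial\phi_{N-1}(y)$ to \eqref{det}. After an integration by parts, the derivative acts on $e^{-S+i\theta(a)}$ and produces the factor $\varrho_y-a(y)$. This factor does not depend on $\phi_{N-1}(y')$ when $|y-y'|\ge2$, so the argument can be repeated for each point. This proves \eqref{rho}.\qed

\end{document}
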